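\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,latexsym}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{remark}[theo]{Remark}
\newenvironment{proof}{\par\noindent{\bf Proof.}}{\hfill$\Box$\medskip}
\newcommand{\ekv}[2]{\begin{equation}\label{#1}#2\end{equation}}
\newcommand{\R}{{\bf R}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cV}{{\cal V}}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cC}{{\cal C}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}

\title{Weyl law for semi-classical resonances with random potentials on non-convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study semi-classical Schr\"odinger operators whose potential lives on a bounded Lipschitz set $\cO\subset\R^n$ and contains a small random term. With high probability, the resonances in $[a,b]-i[0,\delta]$ obey a Weyl law at every depth $h\ln(1/h)\ll\delta\ll1$. The relevant phase space region consists of the $(x,\xi)$ for which both half-lines $x\pm\R_+\xi$ meet $\cO$. For $\delta\asymp h^{2/3}$ the remainder is $O(h^{1/3-n}\ln(1/h))$, uniformly in the unperturbed potential, and this bound is optimal, even for a ball. This extends and sharpens a theorem of Sj\"ostrand for smooth strictly convex sets. We also obtain an almost sure Weyl law for the large resonances of smooth random potentials.

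\medskip\centerline{\bf R\'esum\'e}\medskip

Nous \'etablissons une loi de Weyl pour les r\'esonances proches de l'axe r\'eel d'un op\'erateur de Schr\"odinger dont le potentiel, port\'e par un ouvert lipschitzien born\'e, contient un petit terme al\'eatoire. Aucune convexit\'e n'est requise, et le reste est optimal \`a la profondeur $h^{2/3}$.
\end{abstract}

\tableofcontents

\section{Introduction}

Let
\ekv{P}{P_V=-h^2\Delta+V(x)\quad\hbox{on }\R^n,\ n\ge1,}
where $V$ is real, bounded and compactly supported. As a map $L^2_{\rm comp}\to L^2_{\rm loc}$, the resolvent $(P_V-z)^{-1}$ continues meromorphically from the upper half-plane through $]0,\infty[$. Its poles are the resonances, and we count them with multiplicity; see \cite{DyZw}. Upper bounds of the right order on their number are classical \cite{Zw89b}, but asymptotic formulas are rare.

For $n=h=1$, M.~Zworski \cite{Zw87} showed that the density of resonances is determined by the length of the convex hull of the support of $V$. In higher odd dimensions there are asymptotics for radial potentials that jump at the boundary of a ball (Zworski \cite{Zw89a}, P.~Stefanov \cite{St}). T.~Christiansen \cite{Ch}, T.-C.~Dinh and D.-V.~Vu \cite{DiVu}, and Dinh and V.-A.~Nguy\^en \cite{DiNg} passed from these examples to generic potentials in a ball. Recently T.~Cunningham treated even dimensions \cite{Cu1} and related the resonances in logarithmic regions to the growth of the scattering determinant \cite{Cu2}.

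The closest earlier work is that of J.~Sj\"ostrand \cite{Sj14}. There $V$ is a small random perturbation of a regular potential, supported in a strictly convex set $\cO$ with smooth boundary. If $c$ is smaller than a constant determined by the curvature of $\partial\cO$, then the number of resonances in $[a,b]-i[0,ch^{2/3}]$ is close to the number of Dirichlet eigenvalues in $[a,b]$ of the operator in $\cO$. If the exceptional probability is to be a power of $h$, the remainder in Theorem 2.1 of that paper is $O(h^{1/3-n}(\ln 1/h)^3)$. Both the convexity and the depth $ch^{2/3}$ come from the use of a resonance free region for the exterior Dirichlet problem.

Here we remove these restrictions and find the optimal remainder. The set $\cO$ can be any bounded Lipschitz open set, the unperturbed potential need only be bounded, and the depth can be any $\delta$ with $h\ln(1/h)\ll\delta\ll1$. Without convexity the law changes. To the Dirichlet eigenvalues one has to add the phase space volume of the free segments that leave $\cO$ and return to it. In other words, the convex hull in Zworski's theorem is to be taken on each line separately.

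The relative error is $O(h\delta^{-1}\ln(1/h)+\delta^{1/2})$, and we show that the first term cannot be improved. For convex $\cO$ the second term can be reduced, and at the depth $\delta=(h/\ln(1/h))^{1/2}$ the remainder becomes $O(h^{1/2-n}(\ln 1/h)^{3/2})$. We also answer two questions from \cite{Sj14}: the profile of the perturbation can be taken in $C_0^\infty$, and for $h=1$ the large resonances in parabolic regions almost surely obey a Weyl law.

\section{The result}\label{re}

We first give a concrete version (Theorem \ref{re0}), then the full statement (Theorem \ref{re1}), and finally the results on optimality and on large resonances.

Throughout, $\cO\subset\R^n$ is a finite union of bounded open sets, each star-shaped with respect to every point of some ball. Bounded open sets that are convex or have Lipschitz boundary are of this form. Functions on $\cO$ are extended by zero. Put
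\begin{gather*}
{\cal K}(\cO)=\{(x,\xi);\ x+\R_+\xi\hbox{ and }x-\R_+\xi\hbox{ both meet }\cO\},\\
\cV(\cO)=\vol\{(x,\xi)\in{\cal K}(\cO);\,|\xi|\le1\},\qquad \cV_{\rm in}=\vol(\cO\times B(0,1)).
\end{gather*}
Then $\cV(\cO)\ge\cV_{\rm in}$, with equality precisely when $\overline\cO$ is convex. Let ${\cal N}_V(a,b,\delta)$ be the number of resonances of $P_V$ in $[a,b]-i[0,\delta]$.

\begin{theo}\label{re0}
Let $s,\beta,k>0$. For small $h$ there is a probability measure on $\{W\in C_0^\infty(\cO;\R);\,\|W\|_{H^s}\le h^\beta\}$ with the following property. If $V_0$ is a real Lipschitz function on $\cO$, then with probability $\ge1-h^k$ we have
\ekv{re.1}{\begin{split}
\Big|{\cal N}_{V_0+W}(a,b,\delta)-\frac{\vol\{(x,\xi)\in{\cal K}(\cO);\,a\le\xi^2+V_0(x)\le b\}}{(2\pi h)^n}\Big|\\
\le Ch^{-n}\Big(\frac h\delta\ln\frac1h+\delta^{1/2}\Big)
\end{split}}
for all $\frac12\le a<b\le2$ and $h\le\delta\le\delta_0$. Here $\delta_0>0$ depends only on $\cO$, while $C$ and the threshold for $h$ are uniform when $V_0$ is bounded in the Lipschitz norm. If $\cO$ is convex and $n\ge2$, then $\delta^{1/2}$ can be replaced by $\delta(\ln1/\delta)^2$.
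\end{theo}

For $\delta=ch^{2/3}$, with any $c>0$, the right hand side is $O(h^{1/3-n}\ln(1/h))$.

We now describe the general class of perturbations. As in \cite{Sj14}, we regard $\overline\cO$ as a subset of a compact manifold, for instance a torus. On it we fix a real, positive, self-adjoint elliptic differential operator $\widetilde R$ of order 2 with smooth coefficients. Let $\epsilon_j$ be an orthonormal basis of real eigenfunctions, with eigenvalues $\nu_1^2\le\nu_2^2\le\dots$, $\nu_j>0$. Fix $A\ge2$ and $\gamma\in]0,1[$, let $e^{-1/h}\le\tau\le h$, and put
\ekv{re.2}{V=V_0+\Theta q,\qquad q=\sum_{h\nu_j\le L}\alpha_j\epsilon_j,\qquad h^{-1-\gamma}\le L\le h^{-A}.}
Here $V_0,\Theta\in L^\infty(\cO;\R)$ may depend on $h$, and $\alpha\in\R^D$ is random. With $\vartheta=\max(\tau,\exp(-h^{1+\gamma}L))$, we assume
\ekv{re.3}{\begin{gathered}|V|\le A\hbox{ almost surely},\qquad 0\le\Theta\le1,\\
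\Theta(x)\ge\vartheta\ \hbox{ if }x\in\cO,\ \dist(x,\partial\cO)\ge h^3.\end{gathered}}
We also assume that $\alpha$ has a density $p$, supported in $|\alpha|\le1/\tau$, such that
\ekv{re.4}{\int_{{\bf e}^\perp}\sup_{t\in\R}p(\alpha+t{\bf e})\,d\alpha\le\frac1\tau\quad\hbox{for }{\bf e}={\bf e}_j+{\bf e}_l,\ 1\le j,l\le D,}
where $({\bf e}_j)$ is the canonical basis. All these assumptions persist when $\tau$ is decreased.

Let $P_V^{\rm in}$ be the Dirichlet realization of $P_V$ in $\cO$, and let $N_V(I)$ be the number of its eigenvalues in $I$. Our main result is:

\begin{theo}\label{re1}
Put $\varepsilon(\delta)=\delta^{1/2}$, or $\varepsilon(\delta)=\delta(\ln1/\delta)^2$ if $\cO$ is convex. Assume \eqref{re.2}--\eqref{re.4} and $h\le h_0$. Then with probability $\ge1-\tau$ we have
\ekv{re.5}{\begin{split}
\Big|{\cal N}_V(a,b,\delta)-N_V([a,b])-\frac{\cV(\cO)-\cV_{\rm in}}{(2\pi h)^n}(b^{n/2}-a^{n/2})\Big|\\
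\le\sum_{\lambda=a,b}N_V([\lambda-\delta,\lambda+\delta])+Ch^{-n}\Big(\frac h\delta\ln\frac1\tau+\varepsilon(\delta)\Big)
\end{split}}
for all $\frac12\le a<b\le2$ and $h\le\delta\le\delta_0$. The constants $C,h_0$ depend only on $\cO,\widetilde R,A,\gamma$.
\end{theo}

By the mini-max principle we may replace $N_V$ by $N_{V_0}$, if we widen the intervals in the sum by $\|V-V_0\|_\infty$ and double the sum.

\begin{remark}\label{rem}{\rm
1) If the $\alpha_j$ are independent, with values in $[-B,B]$ and densities $\le B$, then the integral in \eqref{re.4} is $O(B^3)$.

2) Let $p$ live on a ball of radius $R$ and satisfy $|\nabla\ln p|\le B$ there. The integral in \eqref{re.4} is at most $\int|\nabla p|$ plus the integral of $p$ over the boundary sphere. By the divergence theorem this is $\le2B+D/R$. The perturbations of \cite[Theorem 2.2]{Sj14} are of this type, once the coupling constant is absorbed in $\alpha$. They have $L\ge h^{-M_{\min}}$ with $M_{\min}>1$, and $\Theta\asymp\dist(\cdot,\partial\cO)^{v_0}$. They are therefore covered, with $\tau=\tau_0h^C$ in the notation of that paper. For an exceptional probability $e^{-t}\le h$, the factor $t((\ln1/h)^2+\ln1/\tau_0)$ in the remainder there becomes $t+\ln1/\tau_0$.

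3) If $d$ is a regularized distance to $\partial\cO$, the profile $\Theta=\exp(-(\ln d)^2)$ belongs to $C_0^\infty(\R^n)$. It is allowed with $L=h^{-2}$ and $\ln1/\tau\asymp(\ln1/h)^2$.}
\end{remark}

One might hope for the remainder $O(h^{1-n})$ of the self-adjoint theory. The next result shows that, for large $\beta$, no choice of measure in Theorem \ref{re0} or in \cite[Theorem 2.1]{Sj14} can even remove the logarithm.

\begin{theo}\label{re2}
Let $\cO=B(0,1)$ and fix $\frac12\le a<b\le2$, $s>n/2$, $C_1>0$. There are $\beta,C_2>0$ such that the following holds when $h$ is small and $C_2h\ln(1/h)\le\delta\le(h/\ln(1/h))^{1/2}$. For every probability measure $\mu$ on $\{W\in C(\overline\cO;\R);\,|W|\le h^\beta\}$ there is $V_0\in C_0^\infty(\cO;\R)$ with $\|V_0\|_{H^s}\le h$, such that with $\mu$-probability $\ge1-h$,
\[
{\cal N}_{V_0+W}(a,b,\delta)\le\frac{\vol\{x\in\cO,\ a\le\xi^2+V_0(x)\le b\}}{(2\pi h)^n}-C_1\frac{h^{1-n}}\delta\ln\frac1h.
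\]
\end{theo}

Here $V_0$ depends on $h$, as it may in both of the theorems just mentioned. Thus \eqref{re.1} is optimal as a uniform estimate for $h\ln(1/h)\ll\delta\le O(h^{2/3})$. We do not claim that the term $\varepsilon(\delta)$, which takes over at larger depths, is optimal.

\begin{theo}\label{re3}
Let $h=1$, $0<\gamma_0<1/3$ and $V=V_0+\Theta\sum_1^\infty a_j\alpha_j\epsilon_j$, where $V_0\in L^\infty(\cO;\R)$ and the $\alpha_j\in[-1,1]$ are independent with densities $\le A$. Assume that
\[
e^{-A\dist(x,\partial\cO)^{-\gamma_0}}\le\Theta(x)\le1\hbox{ in }\cO,\quad a_j\ge e^{-A(1+\nu_j)^{\gamma_0}},\quad\sum a_j\|\epsilon_j\|_\infty<\infty.
\]
If $(1+3\gamma_0)/2<\varrho<1$, there is $c>0$ such that, almost surely, the number of resonances with $1\le\Re z\le E$ and $-(\Re z)^\varrho\le\Im z\le0$ is
\[(2\pi)^{-n}\cV(\cO)E^{n/2}+O(E^{n/2-c}),\quad E\to\infty.\]
\end{theo}

These assumptions allow all realizations of $V$ to be in $C_0^\infty(\R^n)$.

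\section{Some elements of the proof}\label{outl}

The resonances are the zeros of $F$, the inverse of the scattering determinant. We compare $u=\ln|F|$ with a function $\Psi$ that is built from the singular values of a free operator on $L^2(\cO)$ and does not depend on $V$. In Section \ref{det} we show that $u\le\Psi+O(h^{1-n}\ln(1/h))$. The opposite inequality holds wherever the continued resolvent is polynomially bounded.

Section \ref{ran} shows that such a bound holds with high probability. Since the resolvent kernel is symmetric, the Hessian of $\ln F$ with respect to the potential is essentially the square of that kernel. But the second logarithmic derivative of a holomorphic function is large only on a small set. The use of symmetry for multiplicative perturbations comes from \cite{Sj09,Sj14}; see also \cite{Be}. Our argument replaces the iterative construction of a good perturbation in Sj\"ostrand's papers.

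In Sections \ref{gb} and \ref{cvx} we compute $\Psi$ by means of Gaussian beams and the Berezin--Lieb inequalities. A beam along a line $\ell$ is amplified by the factor $\exp(|\Im\sqrt z|\diam(\ell\cap\cO)/h)$ between its first entry into $\cO$ and its last exit. This is how $\cV(\cO)$ appears.

\paragraph{Notation.} The constants $C,c>0$ may change from line to line, $h$ is small, and $\Lambda=\ln(1/h)$. We write
\[z=\lambda-i\eta\in\Omega:=\,]\tfrac16,6[\,+\,i\,]-1,1[,\qquad\sqrt z=\kappa-i\sigma,\qquad S_\delta=[\tfrac13,3]-i\,]0,\delta].\]
Unless otherwise stated $\eta>0$, so that $\kappa\asymp1$ and $\sigma\asymp\eta$. Singular values are denoted by $s_j$, and we use their standard inequalities \cite{GoKr}.

\paragraph{Weights.} Every $x\in\cO$ is the vertex of an open truncated cone $\cC_x\subset\cO$ of fixed shape and size. For the proof of Theorem \ref{re2} we allow a measurable weight $w:\cO\to]0,1]$ with $w\ge w(x)$ on $\cC_x$, and we replace \eqref{re.3} by
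\ekv{w}{\begin{gathered}|V|\le Aw\hbox{ almost surely},\qquad0\le\Theta\le w,\\
\Theta(x')\ge\vartheta w(x)\ \hbox{ if }x'\in\cC_x,\ \dist(x',\partial\cC_x)\ge h^3.\end{gathered}}
No constant will depend on $w$. For the other theorems we take $w=1$, and then \eqref{re.3} implies \eqref{w}.

\paragraph{Lines.} An oriented line $y+\R\omega$ is written $\ell=(\omega,y)$, with $\omega\in S^{n-1}$ and $y\perp\omega$. We put $-\ell=(-\omega,y)$ and $d\ell=d\omega\,dy$, and $|\ell-\ell'|$ is the distance in $\R^{2n}$. (For $n=1$ there are two lines, and $d\ell$ is the counting measure.) Then
\ekv{chord}{n\cV(\cO)=\int\diam(\ell\cap\cO)\,d\ell,\qquad\diam\emptyset=0.}
Let $\cO\subset B(0,r_0)$. For open $Y\subset B(0,r_0+1)$ put $t_Y(\ell)=\sup\{x\cdot\omega;\,x\in\ell\cap Y\}$, and $t_Y(\ell)=-r_0-2$ if $\ell$ misses $Y$. For $r>0$ put $Y_r=Y+B(0,r)$ and $Y_{-r}=\{x\in Y;\,\dist(x,\partial Y)>r\}$.

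\begin{lemma}\label{geo}
For $0<r\le1$ we have $\vol(\cO_r\setminus\cO_{-r})=O(r)$ and $\int(t_{\cO_r}-t_{\cO_{-r}})\,d\ell=O(r)$. In particular, the lines that meet $\cO_r$ but not $\cO_{-r}$ have measure $O(r)$.
\end{lemma}
\begin{proof}
Both quantities are at most the sum of the corresponding ones for the star-shaped pieces $Y$ of $\cO$, and we may take $r$ small. Let $Y^{(s)}$ be the dilate of $Y$ by the factor $s$ about the center of its ball. Then $Y^{(1-Cr)}\subset Y_{-r}\subset Y_r\subset Y^{(1+Cr)}$. Now $\vol Y^{(s)}=s^n\vol Y$, and for fixed $\omega$ the integral $\int(t_{Y^{(s)}}+r_0+2)\,dy$ is a combination of $s^{n-1}$ and $s^n$ with bounded coefficients. This gives the two bounds. On the lines in the last statement, $t_{\cO_r}-t_{\cO_{-r}}\ge1$.
\end{proof}

\section{The scattering determinant}\label{det}
\subsection{Upper and lower bounds}

Let $R_V^-=(P_V-z)^{-1}$, and let $R_V^+$ be the continuation of the resolvent from the upper half-plane. On $L^2(\cO)$ we put
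\[v=V/w,\quad G_V^\pm=w^{1/2}R_V^\pm w^{1/2},\quad K=G_0^+-G_0^-,\quad Q=G_V^+-G_V^-.\]
The operators $G_V^\pm$ have symmetric kernels, and $(1+vG_0^\pm)^{-1}=1-vG_V^\pm$. Stone's formula and analytic continuation give
\ekv{K}{K=\frac{\pi iz^{n/2-1}}{(2\pi h)^n}A_+A_-^*,\quad A_\pm f(x)=w(x)^{1/2}\int_{S^{n-1}}e^{(i\kappa\pm\sigma)x\cdot\theta/h}f(\theta)\,d\theta.}
With $T=v-vG_V^-v$ we have $1+vG_0^+=(1+vG_0^-)(1+TK)$. Define
\[F=\det(1+TK),\qquad u=\ln|F|,\qquad\Psi=\sum_j\ln(1+s_j(K)).\]
If $F\ne0$ and $Z=(1+TK)^{-1}$, then
\ekv{Q}{\begin{gathered}Z=(1-vG_V^+)(1+vG_0^-),\qquad Q=(1-G_V^-v)KZ(1-vG_V^-),\\ KZ=(1+G_0^-v)Q(1+vG_0^-).\end{gathered}}

Replace the exponential in $A_+$ by its Taylor polynomial of degree $m\ge C/h$, with $C$ large. This changes $K$ by at most $e^{-m}$ in trace norm. The new operator has rank $O(m^{n-1})$, the dimension of the space of polynomials of degree $\le m$ on the sphere. Taking $m\asymp h^{-1}+\ln M$, we get for $M\ge2$
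\ekv{J}{\sum_j\ln\big(1+M\min(1,s_j(K))\big)\le CJ(M),\quad J(M):=(h^{-1}+\ln M)^{n-1}\ln M.}
Note that $J(h^{-C})=O(h^{1-n}\Lambda)$. Since $\|K\|\le h^{-C}$ for $\eta\le10h$, it follows that
\ekv{small}{\Psi=O(h^{1-n}\Lambda)\quad\hbox{for }\eta\le10h.}

\begin{prop}\label{bounds}
{\rm 1)} If $V$ is complex with $|V|\le2Aw$ and $|\Im V|\le\eta/2$, then $u\le\Psi+CJ(C/\eta)$.

\noindent Now let $V$ be real with $|V|\le Aw$.

\noindent{\rm 2)} For $\frac15\le\lambda\le5$ and $0<\eta<1$ we have $u\le\Psi+Ch^{1-n}\Lambda$.

\noindent{\rm 3)} If $\eta\ge h$, $F\neq0$ and $M=h^{-1}+\|Q\|_{\rm HS}$, then
\[u\ge\Psi-CJ(M),\qquad\|Z\|+\|KZ\|_{\rm tr}+\|Q\|_{\rm tr}\le h^{-C}M.\]
\end{prop}
\begin{proof}
1) We have $\|T\|\le C/\eta$ and $|F|\le\prod(1+\|T\|s_j(K))$. Use the inequality $1+Ms\le(1+s)(1+M\min(1,s))$ and \eqref{J}.

2) By 1) we may assume that $\eta\le h$. As recalled below, $u$ is continuous near the real axis and vanishes on it. So $\max(u,0)$, extended by zero to the upper half-plane, is subharmonic. By 1) and \eqref{small}, its mean over $D(z,h)$ is $O(h^{1-n}\Lambda)$.

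3) By \eqref{Q}, $\|Z\|+\|KZ\|\le h^{-C}M$. Hence $s_j(KZ)\le h^{-C}M\min(1,s_j(K))$, and \eqref{J} with $M=2$ gives the trace norm bounds. Write $|K|=UK$ with $\|U\|\le1$. Then
\[e^\Psi/F=\det((1+|K|)Z)=\det(1+(U-T)KZ),\]
and \eqref{J} bounds the logarithm of its modulus by $CJ(M)$.
\end{proof}

\subsection{Counting the zeros}

We use the following standard facts for real $V$; see \cite{DyZw,Ya}. There are no resonances on $]0,\infty[$. The function $F$ extends holomorphically across this half-axis, where it is the inverse of the determinant of the unitary scattering matrix. Its zeros below the axis are the resonances $z_j$, with their multiplicities. Finally we have the Birman--Krein formula
\[\tr(\chi(P_V)-\chi(P_0))=-\frac1{2\pi i}\int\chi\,\partial_\lambda\ln F\,d\lambda,\qquad\chi\in C_0^\infty(]0,\infty[).\]
On the real axis, $u=0$ and $\partial_\eta u=-i\partial_\lambda\ln F$. If $\phi\in C_0^2(\Omega)$ and $\chi=\phi|_\R$ is smooth, Green's formula therefore gives
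\[\sum\phi(z_j)=\tr(\chi(P_V)-\chi(P_0))+\frac1{2\pi}\int_{\eta>0}u\,\Delta\phi.\]
For an open set $Y\subset\cO$, introduce the harmonic function
\[\Phi_Y(z)=-2\pi(2\pi h)^{-n}\cV(Y)\,\Im z^{n/2},\]
for which $\frac1{2\pi}\int_{\eta>0}\Phi_Y\Delta\phi=(2\pi h)^{-n}\cV(Y)\int\chi\,d(\lambda^{n/2})$. Assume that
\ekv{chi}{{\rm supp}\,\chi\subset[\tfrac14,4],\qquad\|\chi^{(j)}\|_{L^1}=O_j(\delta^{1-j})\hbox{ for }j\ge1,}
where $h\le\delta\le1$. Lemma \ref{loc} in the appendix then gives
\ekv{trace}{\begin{split}\sum\phi(z_j)={}&\tr\chi(P_V^{\rm in})+\frac{\cV(Y)-\cV_{\rm in}}{(2\pi h)^n}\int\chi\,d(\lambda^{n/2})\\
&+\frac1{2\pi}\int_{\eta>0}(u-\Phi_Y)\Delta\phi+O(h^{1-n}/\delta).\end{split}}
For $\delta\le1/10$, we bound the characteristic function of $[a,b]-i[0,\delta]$ from above and below, in $\eta\ge0$, by functions $\chi_\pm(\lambda)\psi_\pm(\eta/\delta)$ with values in $[0,1]$. Here $\psi_\pm\in C_0^\infty(]-2,2[)$ equal 1 near 0, and $\chi_\pm$ satisfy \eqref{chi} and equal $1_{[a,b]}$ at distance $\ge\delta$ from $a$ and $b$. The Laplacians can be taken $O(\delta^{-2})$, so
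\ekv{count}{\begin{split}
&\Big|{\cal N}_V(a,b,\delta)-N_V([a,b])-\frac{\cV(Y)-\cV_{\rm in}}{(2\pi h)^n}(b^{n/2}-a^{n/2})\Big|\\
&\le\sum_{\lambda=a,b}N_V([\lambda-\delta,\lambda+\delta])+\frac C{\delta^2}\int_{S_{2\delta}}|u-\Phi_Y|+Ch^{-n}\Big(\frac h\delta+\delta\Big).
\end{split}}

\section{The effect of the random perturbation}\label{ran}

In this section we assume \eqref{re.2}, \eqref{re.4} and \eqref{w}. We only consider real $\alpha$ with $|\alpha|\le1/\tau$ and $|V|\le Aw$, which is a set of full probability. We put $M=h^{-1}+\|Q\|_{\rm HS}$, with $M=\infty$ at a resonance. Note that $D$ and the norms $\|\epsilon_j\|_\infty$, $j\le D$, are at most $h^{-C}$.

\subsection{Second derivatives of the determinant}

We need two classical inequalities. The first is Markov's inequality \cite{Wi}: a polynomial $\Pi$ of degree $m$ on a fixed convex body satisfies $\sup|\nabla\Pi|\le Cm^2\sup|\Pi|$. It implies $\sup|\Pi|\le m^C\|\Pi\|_{L^2}$ for $m\ge2$. With Taylor's formula it also shows that the supremum grows by at most a bounded factor on an $O(m^{-2})$-neighborhood of the body.

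The second is the three ball inequality, a standard consequence of Carleman estimates (see for instance \cite{Ho}). If $B_1\Subset B_2\Subset B_3$ are fixed concentric balls and $|\Delta f|\le|f|$ in $B_3$, then $\sup_{B_2}|f|\le C(\sup_{B_1}|f|)^c(\sup_{B_3}|f|)^{1-c}$.

\begin{lemma}\label{hess}
If $\eta\ge h$ and $\tau^{-C}\le M<\infty$ with $C$ large enough, then $|({\bf e}\cdot\partial_\alpha)^2\ln F|\ge M^{3/2}$ for some ${\bf e}={\bf e}_j+{\bf e}_l$.
\end{lemma}
\begin{proof}
{\it Step 1: an upper bound on the kernel of $Q$.} Since $KZ=K-KZTK$, this operator has the kernel $(w(x)w(y))^{1/2}\cQ_0(x,y)$, where $\cQ_0$ is the integral of $e^{i\sqrt z(x\cdot\theta-y\cdot\theta')/h}$ against a measure on $S^{n-1}\times S^{n-1}$ of total variation $\le e^{C/h}M$. Hence $\cQ_0=\Pi+O(M)$ on $B(0,r_0+1)^2$, where $\Pi$ is a polynomial of degree $\le C/h$. As $w\ge w(x)$ on $\cC_x$, Proposition \ref{bounds} gives
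\[(w(x)w(y))^{1/2}\|\Pi\|_{L^2(\cC_x\times\cC_y)}\le\|KZ\|_{\rm HS}+CM\le h^{-C}M,\quad x,y\in\cO.\]
Let $\widetilde w(x)$ be the supremum of $w$ on $\cO\cap B(x,10h^2)$, or $0$ if that set is empty. By Markov's inequality, $(\widetilde w(x)\widetilde w(y))^{1/2}|\cQ_0(x,y)|\le h^{-C}M$ on $\R^{2n}$.

By \eqref{Q}, $Q$ has the kernel $(w(x)w(y))^{1/2}\cQ(x,y)$, where $\cQ$ is obtained by applying $1-R_V^-V$ to $\cQ_0$ in each variable. The $L^2$ bound on $R_V^-$ and elliptic estimates on balls of radius $h$ show that $R_V^-:L^\infty(\cO)\to L^\infty(\R^n)$ has norm $\le h^{-C}$. Since $|V|\le A\widetilde w^{1/2}$ and $\widetilde w\le1$, we obtain
\ekv{Qsup}{(\widetilde w(x)\widetilde w(y))^{1/2}|\cQ(x,y)|\le h^{-C}M\quad\hbox{on }\R^{2n}.}
Moreover, $P_V-z$ annihilates $\cQ$ in each variable, so $|\Delta_{x,y}\cQ|\le Ch^{-2}|\cQ|$.

{\it Step 2: a small ball where $\cQ$ is large and almost constant.} Since $\|Q\|_{\rm HS}\ge M/2$, there is $\zeta_0=(x,y)\in\cO^2$ with $|\cQ(\zeta_0)|\ge cM'$, where $M'=M(w(x)w(y))^{-1/2}$. By \eqref{Qsup}, $|\cQ|\le h^{-C}M'$ on $B(\zeta_0,10h^2)$. Choose $\zeta_1$ with $|\zeta_1-\zeta_0|\le h^2$ and $B(\zeta_1,3ch^2)\subset\cC_x\times\cC_y$. After a dilation by $h^{-2}$, the three ball inequality applies with center $\zeta_1$ and radii $ch^2$, $2h^2$, $8h^2$. It gives a point of $B(\zeta_1,ch^2)$ where $|\cQ|\ge h^CM'$.

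Starting there, we move by at most $h^{2+\gamma/3}$ whenever this doubles $|\cQ|$. The process stops after $O(\Lambda)$ steps, at a point $\zeta=(x_1,x_2)\in B(\zeta_1,2ch^2)$ such that $|\cQ|\le2|\cQ(\zeta)|$ on $B(\zeta,h^{2+\gamma/3})$. Put $r=h^{2+2\gamma/3}$ and $B_i=B(x_i,r)$. The interior gradient estimate gives
\ekv{const}{\cQ=(1+O(h^{\gamma/3}))\cQ(\zeta)\hbox{ on }B_1\times B_2,\qquad|\cQ(\zeta)|\ge h^CM'.}
By \eqref{w}, $\Theta\ge\vartheta w(x)$ on $B_1$ and $\Theta\ge\vartheta w(y)$ on $B_2$.

{\it Step 3: the Hessian.} If $v$ varies in a direction $f\in L^\infty(\cO)$, then \eqref{Q} and the cyclicity of the trace give $\partial_f\ln F=\tr(fQ)$. Also $\partial_fG_V^\pm=-G_V^\pm fG_V^\pm$. Hence
\ekv{H}{-\partial_{f_1}\partial_{f_2}\ln F=\tr(f_1Qf_2Q)+\tr(f_1Qf_2G_V^-+f_1G_V^-f_2Q).}
Let $t=rh/L$, and let $\psi_i=\sum_je^{-t\nu_j^2}\epsilon_j(x_i)\epsilon_j\ge0$ be the heat kernel of $\widetilde R$ with pole at $x_i$. Let $q_i$ be the same sum restricted to $h\nu_j\le L$. We have
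\[r^2/t=t(L/h)^2=h^{-\gamma/3}(h^{1+\gamma}L),\qquad h^{1+\gamma}L\ge\max(1,\ln1/\vartheta).\]
The Gaussian upper bound on the heat kernel and the decay of the coefficients therefore give
\[\|q_i-1_{B_i}\psi_i\|_\infty=O(h^\infty)\vartheta^2,\qquad\int_{B_i}\psi_i\ge c,\qquad\|\psi_i\|_\infty\le h^{-C}.\]
Take $f_i=\Theta q_i/w$. Because $Q$ has a symmetric kernel,
\[\tr(f_1Qf_2Q)=\iint_{B_1\times B_2}(\Theta\psi_1)(x')(\Theta\psi_2)(y')\cQ(x',y')^2dx'dy'+O(h^\infty)\vartheta^2M^2.\]
By \eqref{const} this has modulus $\ge h^C\vartheta^2M^2$. The last term in \eqref{H} is $O(h^{-C}M)$ by Proposition \ref{bounds}. The coefficients of $q_i$ are $O(h^{-C})$, so $|\partial_{\alpha_j}\partial_{\alpha_l}\ln F|\ge\tau^CM^2$ for some $j,l$. The lemma follows by polarization.
\end{proof}

\subsection{Probabilistic estimates}

\begin{prop}\label{res}
If $\eta\ge h$ and $z$ is not a resonance of $P_{V_0}$, then
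\[{\bf P}(M>m)\le\tau^{-C}m^{-1/2},\qquad m\ge1.\]
\end{prop}
\begin{proof}
The function $F$ is real analytic in $\alpha\in\R^D$ and non-zero at $\alpha=0$, so $M<\infty$ almost surely. We may assume that $m\ge\tau^{-C}$. By Lemma \ref{hess}, the event $m<M\le2m$ is covered by the at most $D^2$ sets
\[E_{\bf e}=\{\alpha;\ m<M\le2m,\ |({\bf e}\cdot\partial_\alpha)^2\ln F|\ge m^{3/2}\}.\]
Let $\alpha\in E_{\bf e}$ and $f(t)=F(\alpha+t{\bf e})$. If $\rho$ is a sufficiently high power of $h$, then $f$ is holomorphic for $|t|\le8\rho$. Parts 1) and 3) of Proposition \ref{bounds} give $|f(t)|\le e^B|f(0)|$ there, with $B=h^{-C}(\ln m)^n$. By Jensen's formula, $f$ has $O(B)$ zeros $t_i$ in $|t|\le4\rho$. By Landau's lemma \cite[\S3.9]{Ti}, $f'/f-\sum(t-t_i)^{-1}=O(B/\rho)$ for $|t|\le2\rho$. Hence
\[(\ln f)''=-\sum(t-t_i)^{-2}+O(B/\rho^2),\qquad|t|\le\rho.\]
The last term is less than $m^{3/2}/2$. So every $t\in[-\rho,\rho]$ with $\alpha+t{\bf e}\in E_{\bf e}$ is within $CB^{1/2}m^{-3/4}$ of some $t_i$.

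The intersection of $E_{\bf e}$ with a line parallel to ${\bf e}$ is covered by $O(1/(\rho\tau))$ such intervals, so its length is $\le\tau^{-C}(\ln m)^{3n/2}m^{-3/4}$. By \eqref{re.4}, ${\bf P}(E_{\bf e})$ has a bound of the same form. It remains to sum over ${\bf e}$ and over $m,2m,4m,\dots$.
\end{proof}

\begin{prop}\label{L1}
With probability $\ge1-\tau$ we have
\[\int_{S_\delta}|u-\Psi|\le C\delta h^{1-n}\ln\frac1\tau\quad\hbox{for all }h\le\delta\le\tfrac13.\]
\end{prop}
\begin{proof}
Let $k=\ln(1/\tau)\in[\Lambda,1/h]$. For almost every $z$ with $\eta\ge h$, Proposition \ref{res} gives $\|\ln M\|_{L^{nk}({\bf P})}\le Ck$. By Proposition \ref{bounds},
\[\|u-\Psi\|_{L^k({\bf P})}\le C\|J(M)\|_{L^k({\bf P})}\le C(h^{1-n}k+k^n)\le Ch^{1-n}k.\]
By Minkowski's inequality, the same bound holds for the mean of $|u-\Psi|$ over a rectangle $[\frac14,4]-i[2^jh,2^{j+1}h]\subset\Omega$, $j\ge0$. This mean exceeds $e^2Ch^{1-n}k$ with probability $\le e^{-2k}=\tau^2$, and there are fewer than $1/\tau$ such rectangles.

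It remains to treat $0<\eta\le h$. Let $\lambda_0\in[\frac13,3]$ and $I=[\lambda_0-h,\lambda_0+h]$. By Proposition \ref{bounds} and \eqref{small}, $U=Ch^{1-n}\Lambda-u$ is non-negative and superharmonic in the lower half of $D(\lambda_0,8h)$. For $z_1\in I-i[h,2h]$, map this half-disc conformally onto the unit disc, sending $z_1$ to 0. The derivative of the map has modulus $\ge c/h$ on $I-i]0,h]$, so the mean value inequality gives $\int_{I-i]0,h]}U\le Ch^2U(z_1)$. Average over $z_1$ and sum over $\lambda_0$ in an $h$-net. The bound for the rectangle with $j=0$ then gives the estimate on $S_h$.
\end{proof}

This proposition is not restricted to small depths. We have not determined whether $h^n\Psi$ has a limit at a fixed depth, and we now assume that $\eta$ is small.

\section{Gaussian beams and singular values}\label{gb}
\subsection{Coherent states on the sphere}

Let $\chi_0\in C^\infty(\R;[0,1])$ vanish for $t\le1/4$ and equal 1 for $t\ge1/2$. To $\ell=(\omega,y)$ we associate the unit vector
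\[e_\ell(\theta)=c_0\,\chi_0(\theta\cdot\omega)\exp\tfrac1h\big(\theta\cdot(\omega-i\kappa y)-1\big)\in L^2(S^{n-1}),\qquad c_0\asymp h^{(1-n)/4},\]
and we put $\cT f(\ell)=(f|e_\ell)$. On the support of $e_\ell$, the projection $\theta'$ of $\theta$ to $\omega^\perp$ is a coordinate, with $d\theta'=(\theta\cdot\omega)d\theta$. Plancherel's formula gives
\[\Big(\frac\kappa{2\pi h}\Big)^{n-1}\int|\cT f(\omega,y)|^2dy=\int|f(\theta)|^2\frac{|e_{(\omega,0)}(\theta)|^2}{\theta\cdot\omega}\,d\theta.\]
The integral of the last fraction with respect to $\omega$ is a constant $1/c_h=1+O(h)$. So $\cT$ is an isometry into $L^2(d_h\ell)$, where $d_h\ell=c_h(\kappa/2\pi h)^{n-1}d\ell$. By \eqref{chord},
\ekv{Phi}{\frac\sigma h\int\diam(\ell\cap\cO)\,d_h\ell=\Phi_\cO+O(h^{1-n}+\sigma^3h^{-n}).}

We shall use the Berezin--Lieb inequalities (see \cite{Si}) in the form
\ekv{BL}{\ln\det Y\le\int\ln(Ye_\ell|e_\ell)\,d_h\ell,\qquad\ln\det(1+\cT^*\rho\cT)\ge\int\ln(1+\rho)\,d_h\ell.}
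Here $Y$ is positive and invertible with $Y-1$ of trace class, and $\rho\ge0$ is bounded and integrable. Both follow from Jensen's inequality. For the first, write $\tr\ln Y=\int((\ln Y)e_\ell|e_\ell)d_h\ell$. For the second, use the probability densities $|\cT f_j|^2$, where $(f_j)$ is an orthonormal eigenbasis of $\cT^*\rho\cT$, and the identity $\sum_j|\cT f_j|^2=1$.

\begin{lemma}\label{beam}
Let $x\in\cO$ and let $\ell'$ vary in a bounded set. There is $c_1>0$ such that, for small $\sigma$ and all $\ell=(\omega,y)$,
\begin{align*}
|A_\pm e_\ell(x)|&\le h^{-C}\langle y\rangle^{-n}w(x)^{\frac12}\exp\tfrac1h\big(\pm\sigma x\cdot\omega+C\sigma^2-c_1\min(1,\dist(x,\ell))^2\big),\\
|(e_\ell|e_{\ell'})|&\le h^{-C}\langle y\rangle^{-n}\exp\big(-\tfrac{c_1}h\min(1,|\ell-\ell'|)^2\big).
\end{align*}
\end{lemma}
\begin{proof}
We first ignore the factor $\langle y\rangle^{-n}$. Then the cutoffs can be dropped, at the cost of $O(e^{-1/(3h)})$. For $\zeta=\zeta'+i\zeta''\in{\bf C}^n$, rotation invariance and analytic continuation give $\int e^{\theta\cdot\zeta/h}d\theta=\int e^{\theta_1\sqrt{\zeta\cdot\zeta}/h}d\theta$. From $|\zeta\cdot\zeta|^2=|\zeta|^4-4|\zeta'\wedge\zeta''|^2$ we get
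\ekv{sq}{(\Re\sqrt{\zeta\cdot\zeta})^2\le|\zeta'|^2-|\zeta'\wedge\zeta''|^2/|\zeta|^2.}
For the first estimate, $\zeta'=\omega\pm\sigma x$ and $\zeta''=\kappa(x-y)$. Then $|\zeta'|=1\pm\sigma x\cdot\omega+O(\sigma^2)$ and $|\zeta|\asymp1+\dist(x,\ell)$, while $|\zeta'\wedge\zeta''|^2\ge\frac12\kappa^2\dist(x,\ell)^2-C\sigma^2|\zeta|^2$. So \eqref{sq} gives the bound.

For the second, $\zeta'=\omega+\omega'$ and $\zeta''=\kappa(y'-y)$. We have $|\zeta'|\le2-|\omega-\omega'|^2/4$, which suffices if $|\omega-\omega'|\ge c\min(1,|y-y'|)$. Otherwise $\omega\cdot(y'-y)=(\omega-\omega')\cdot y'$ is small compared to $|y-y'|$, provided $c$ is small. Then $|\zeta'\wedge\zeta''|\ge|\zeta''|$ and \eqref{sq} applies.

For large $|y|$ both quantities are now known to be $O(e^{-c/h})$. Integration by parts in $\theta'$ also gives the bound $h^{-C}e^{C\sigma/h}|y|^{-2n}$, and we take the geometric mean.
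\end{proof}

\subsection{Upper bound}

For a bounded function $g$ on the space of lines, put
\[\widehat g(\ell)=\sup_{\ell'}\big(g(\ell')-c_1|\ell-\ell'|^2/\sigma\big).\]

\begin{prop}\label{ub}
Fix $r_1\ge r_0$. Let $g$ be measurable with $|g|\le r_1$, and $g=0$ for $|y|\ge r_1$. Assume that $g(\ell)+g(-\ell)\ge0$ and that
\ekv{g}{w(x)^{1/2}e^{\sigma x\cdot\omega/h}\le e^{\sigma g(\ell)/h}\quad\hbox{for }x\in\ell\cap\cO.}
Then
\[\Psi\le\frac{2\sigma}h\int\widehat g\,d_h\ell+C(h^{1-n}\Lambda+\sigma^2h^{-n}).\]
\end{prop}
\begin{proof}
Put $Y_\pm=A_\pm^*A_\pm+\cT^*e^{2\sigma g(\pm\,\cdot)/h}\cT$. These are positive invertible trace class perturbations of the identity. Since $g(\ell)+g(-\ell)\ge0$, the Cauchy--Schwarz inequality gives
\[|(f|f')|\le\int|\cT f||\cT f'|\,d_h\ell\le\|Y_+^{1/2}f\|\,\|Y_-^{1/2}f'\|.\]
So $H=Y_+^{1/2}Y_-^{1/2}$ satisfies $\|H^{-1}\|\le1$, that is, $|H|\ge1$. Also $A_+A_-^*=U_+HU_-^*$, where $U_\pm=A_\pm Y_\pm^{-1/2}$ are contractions. Hence
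\[\prod_j\max(1,s_j(A_+A_-^*))\le\det|H|=(\det Y_+\det Y_-)^{1/2}.\]
By \eqref{K} and \eqref{J}, $\Psi$ exceeds the logarithm of the left hand side by at most $Ch^{1-n}\Lambda$.

Apply Lemma \ref{beam}, and \eqref{g} on the line through $x$ parallel to $\pm\ell$. For $|y|\le r_1+2$ and small $\sigma$ this gives
\[(Y_\pm e_\ell|e_\ell)\le h^{-C}\exp\tfrac1h\big(2\sigma\widehat g(\pm\ell)+C\sigma^2\big).\]
For $|y|>r_1+2$ we have $\widehat g=0$ and $(Y_\pm e_\ell|e_\ell)\le1+e^{-c/h}\langle y\rangle^{-2n}$. The first inequality in \eqref{BL} finishes the proof.
\end{proof}

\subsection{Lower bound and asymptotics}

\begin{prop}\label{asy}
For $w=1$ and small $\eta$ we have $|\Psi-\Phi_\cO|\le C(h^{1-n}\Lambda+\eta^{3/2}h^{-n})$.
\end{prop}
\begin{proof}
Let $r=C_0\sqrt\sigma$, with $C_0$ large.

For the upper bound, take $g=t_\cO$ on the lines that meet $\cO$ and $g=0$ on the others. Then $g(\ell)+g(-\ell)=\diam(\ell\cap\cO)$. Only lines with $|\ell-\ell'|=O(\sqrt\sigma)$ matter in the definition of $\widehat g(\ell)$. Hence $\widehat g-g\le t_{\cO_r}-t_{\cO_{-r}}$ if $\ell$ meets $\cO_{-r}$, and $\widehat g=g=0$ if $\ell$ misses $\cO_r$. Lemma \ref{geo} gives $\int(\widehat g-g)d\ell=O(r)$, and we apply Proposition \ref{ub} and \eqref{Phi}.

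For the lower bound, we produce each $e_\ell$ from sources near the two ends of $\ell\cap\cO$. Let $\ell$ meet $\cO_{-r}$, and let $t_+$ and $t_-$ be the supremum and infimum of $x\cdot\omega$ on $\ell\cap\cO_{-r}$. Fix a sign and put
\[x_0=y+t_\pm\omega,\quad k=\kappa\pm i\sigma,\quad a_\ell=\frac{k\kappa}{1+i\kappa t_\pm},\quad\xi=\kappa\omega\mp\frac{\sigma\kappa x_0}{1+i\kappa t_\pm}.\]
Then $B(x_0,r)\subset\cO$ and $\Re a_\ell\ge c$. The Gaussian
\[f(x)=\exp\tfrac1h\big(i\xi\cdot(x-x_0)-a_\ell(x-x_0)^2/2\big)\]
satisfies $|f|\le\exp\frac1h(C\sigma^2-c|x-x_0|^2)$. Since $k\xi/a_\ell-ikx_0=\omega-i\kappa y$, we have for $\theta\in S^{n-1}$
\begin{align*}
\int_{\R^n}e^{-ikx\cdot\theta/h}f(x)\,dx&=\Big(\frac{2\pi h}{a_\ell}\Big)^{n/2}\exp\frac1h\Big(-ikx_0\cdot\theta-\frac{(k\theta-\xi)^2}{2a_\ell}\Big)\\
&=c_\ell\exp\tfrac1h\big(\theta\cdot(\omega-i\kappa y)-1\big),
\end{align*}
with $c_\ell$ independent of $\theta$. Taking $\theta=\omega$ shows that $|c_\ell|\asymp h^{n/2}\exp\frac1h(\pm\sigma t_\pm+O(\sigma^2))$. The integral differs from $A_\pm^*(f|_\cO)$ by $O(e^{(C\sigma-cr^2)/h})$.

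Put $\rho_\pm(\ell)=h^{C'}\exp\frac1h(\pm\sigma t_\pm-C'\sigma^2)$ with $C'$ large, and $\rho_\pm=0$ on the lines that miss $\cO_{-r}$. We have shown that
\[\rho_\pm(\ell)e_\ell=A_\pm^*f_\ell^\pm+O(h^ne^{(C\sigma-cr^2)/h}),\qquad\|f_\ell^\pm\|\le h^n.\]
Thus $\rho_\pm\cT=U_\pm A_\pm+E_\pm$, where $\|U_\pm\|\le1$ and $\|E_\pm\|_{\rm HS}\le e^{(C\sigma-cr^2)/h}$. Moreover $\|\rho_\pm\cT\|_{\rm HS}\le e^{C\sigma/h}$. If $C_0$ is large enough, it follows that $\rho_+\cT\cT^*\rho_--U_+A_+A_-^*U_-^*$ is $O(1)$ in trace norm. By \eqref{K} and the second inequality in \eqref{BL},
\begin{align*}
\Psi+O(1)&\ge\ln|\det(1+\rho_+\cT\cT^*\rho_-)|=\ln\det(1+\cT^*\rho_-\rho_+\cT)\\
&\ge\frac\sigma h\int\diam(\ell\cap\cO_{-r})\,d_h\ell-C(h^{1-n}\Lambda+\sigma^2h^{-n}).
\end{align*}
Lemma \ref{geo} and \eqref{Phi} complete the proof.
\end{proof}

\section{The convex case}\label{cvx}

Let $\cO$ be convex and $w=1$. Put $d(x)=\dist(x,\cO)$, $d_\ell(t)=d(y+t\omega)$ and $\rho=\rho(\ell)=\min d_\ell$. For $s\ge\rho$ write $\{d_\ell\le s\}=[t_s^-,t_s^+]$. Since $d_\ell$ is convex, $t_s^+$ and $-t_s^-$ are concave increasing functions of $s$. Define
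\[g(\ell)=t_0^+\ \hbox{ if }\rho=0,\qquad g(\ell)=\tfrac12\chi_1(|y|)(t_{2\rho}^++t_{2\rho}^-)\ \hbox{ if }\rho>0,\]
where $\chi_1\in C_0^\infty(\R;[0,1])$ equals 1 on $[0,r_0+1]$. Then \eqref{g} holds, and $g(\ell)+g(-\ell)$ is the length of $\ell\cap\overline\cO$.

\begin{lemma}\label{mid}
We have $\int(\widehat g-g)\,d\ell\le C\sigma(\ln1/\sigma)^2$.
\end{lemma}
\begin{proof}
Only a bounded set of lines matters. If $\rho>0$, put $m(\ell)=(t_{2\rho}^+-t_{2\rho}^-)/\rho$. If $\rho=0$, put $m(\ell)=1/(\omega\cdot\nu)$, where $\nu$ is the exterior normal at the exit point; it exists for almost all such lines. In both cases $m\ge1$. We claim that
\ekv{lip}{g(\ell')-g(\ell)\le Cm(\ell)|\ell-\ell'|.}
The cutoff $\chi_1$ is harmless here. On the bounded range of $t$ that matters, $|d_\ell-d_{\ell'}|\le r:=C|\ell-\ell'|$. Hence $|\rho-\rho(\ell')|\le r$ and
\[\{d_\ell\le2\rho-3r\}\subset\{d_{\ell'}\le2\rho(\ell')\}\subset\{d_\ell\le2\rho+3r\}.\]
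If $\rho=0$, then \eqref{lip} follows from $t_s^+\le t_0^++ms$. If $\rho>0$, concavity shows that $t_s^\pm$ have Lipschitz constant $\le2m$ for $s\ge3\rho/2$. This gives \eqref{lip} when $r<\rho/6$. When $r\ge\rho/6$ we use $t^+_{2\rho+3r}-t^-_{2\rho}\le m\rho+6mr\le12mr$.

By \eqref{lip}, $\widehat g-g\le C\min(1,\sigma m^2)$. So it suffices to show that the set $\{m>t\}$ has measure $O(t^{-2}\ln t)$ for $t\ge2$.

On $\{\rho=0\}$ we have $d\ell=(\omega\cdot\nu)\,dS\,d\omega$, which gives the contribution $O(t^{-2})$. By Lemma \ref{geo}, the lines with $0<\rho\le t^{-2}$ also contribute $O(t^{-2})$. Finally, let $s<\rho\le2s$ and $m>t$. The total variation of $d_\ell$ on $[t^-_{2\rho},t^+_{2\rho}]$ is $2\rho$. So $\ell$ spends a time $\ge ts/2$ in the set
\[\{(x,\omega);\ 0<d(x)\le4s,\ |\omega\cdot\nabla d(x)|\le4/t\},\]
which has volume $O(s/t)$. These lines therefore have measure $O(t^{-2})$, and $O(\ln t)$ dyadic values of $s$ suffice.
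\end{proof}

\begin{prop}\label{asyc}
For small $\delta$ we have
\[\int_{S_\delta}|\Psi-\Phi_\cO|\le C\delta\big(h^{1-n}\Lambda+\delta^2(\ln1/\delta)^2h^{-n}\big).\]
\end{prop}
\begin{proof}
Let ${\cal E}$ be a large multiple of the last parenthesis, and let $u_*$ be the function $u$ for the barrier $V=5\cdot1_\cO$. Propositions \ref{bounds} and \ref{ub} and Lemma \ref{mid} give
\[u_*-{\cal E}\le\Psi\le\Phi_\cO+{\cal E}\quad\hbox{on }[\tfrac14,4]-i]0,2\delta].\]
Fix $0\le\chi\in C_0^\infty(]\frac14,4[)$, positive on $[\frac13,3]$ and with $\chi''\ge-C\chi$; a bump function that is convex near the ends of its support will do. Let $\phi=\chi(\lambda)(1-\eta/2\delta)_+^3$ for $\eta\ge0$. Then $0\le\Delta\phi\le C\delta^{-2}$, and $\Delta\phi\ge c\delta^{-2}$ on $S_\delta$.

Apply \eqref{trace} to the barrier, with $Y=\cO$. The left hand side is $\ge0$ and the first two terms on the right vanish. The error is $O(h^{1-n})$ because $\chi$ is fixed. Therefore
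\[\int_{\eta>0}(\Phi_\cO+{\cal E}-\Psi)\Delta\phi\le\int_{\eta>0}(\Phi_\cO-u_*+2{\cal E})\Delta\phi\le C{\cal E}/\delta.\]
The first integrand is non-negative, and the proposition follows.
\end{proof}

\section{End of the proofs}\label{ep}

\paragraph{Proof of Theorem \ref{re1}.} Take $w=1$ and combine Proposition \ref{L1} with Proposition \ref{asy}, or with Proposition \ref{asyc} in the convex case. With probability $\ge1-\tau$ we get
\[\frac1{\delta^2}\int_{S_{2\delta}}|u-\Phi_\cO|\le Ch^{-n}\Big(\frac h\delta\ln\frac1\tau+\varepsilon(\delta)\Big),\qquad h\le\delta\le\delta_0.\]
Insert this in \eqref{count}, with $Y=\cO$.\hfill$\Box$

\paragraph{Proof of Theorem \ref{re0}.} Take $L=h^{-2}$ and $\gamma=1/2$. Let $\Theta\in C_0^\infty(\cO;[0,1])$ equal 1 at distance $\ge h^3$ from $\partial\cO$, with derivatives of order $j$ bounded by $O(h^{-3j})$. Let the $\alpha_j$ be independent and uniform on $[-h^{C_0},h^{C_0}]$. For large $C_0$, the function $W=\Theta q$ satisfies $\|W\|_{H^s}\le h^\beta$ and $|W|\le h$. By Remark \ref{rem}, Theorem \ref{re1} applies with $\tau\le h^k$ a fixed power of $h$.

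Dirichlet--Neumann bracketing on cubes of side $\delta$, together with Lemma \ref{geo}, gives for $\frac14\le\lambda\le4$
\ekv{DN}{N_V(]-\infty,\lambda])=\frac{\vol\{x\in\cO,\ \xi^2+V_0(x)\le\lambda\}}{(2\pi h)^n}+O(h^{-n})\Big(\frac h\delta+\delta^{\theta}\Big).}
Here $\theta=\min(1,n/2)$ is the H\"older exponent of $t\mapsto t_+^{n/2}$. The same error bounds the sum in \eqref{re.5}, and \eqref{re.1} follows.\hfill$\Box$

\medskip
If $\|V\|_\infty=O(\delta)$, then \eqref{DN} holds with $V_0=0$ and $\theta=1$ in every dimension. We use this in the two remaining proofs.

\paragraph{Proof of Theorem \ref{re2}.} Let $B$ be large, $C_2=2B$, $d=Bh\Lambda/\delta\le1/2$ and $Y=B(0,1-d)$. In this proof the constants $C,c$ do not depend on $B$ or $\beta$. Put $w=1$ on $Y$ and $w=h^\beta$ on $\cO\setminus Y$, and choose $\cC_x\subset Y$ for $x\in Y$. Let $\Theta_Y$, $\Theta_\cO$ and $q$ be as in the preceding proof, and put $\Theta=(\Theta_Y+h^\beta\Theta_\cO)/2$. We choose $C_0$, depending only on $n$ and $s$, so that $|q|\le h$ and $\|\Theta q\|_{H^s}\le h$. For each fixed $W$ with $|W|\le h^\beta$, the potential $V=W+\Theta q$ then satisfies \eqref{re.2}, \eqref{re.4} and \eqref{w}, with $A=2$ and $\tau=h^C$.

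We next estimate $\Psi$ on $S_{2\delta}$. For the ball $B(0,r)$, the function $g$ of Section \ref{cvx} is $g_r=(r^2-|y|^2)_+^{1/2}$. Take
\[g=\max(g_{1-d},\,g_1-Bd).\]
Since $\sigma Bd/h\le CB^2\Lambda$, condition \eqref{g} holds if $\beta=2CB^2$. Where $g_1>0$ we have $g_1-g_{1-d}\le2d/g_1$, so
\[\int(g-g_{1-d})\,d\ell\le\int_{0<g_1<2/B}\frac{2d}{g_1}\,d\ell\le\frac{Cd}B=\frac{Ch\Lambda}\delta.\]
Also $\widehat g-g\le(\widehat g_{1-d}-g_{1-d})+(\widehat g_1-g_1)$, and $\delta^2(\ln1/\delta)^2\le h\Lambda$ in our range. Proposition \ref{ub} and Lemma \ref{mid} now give $\Psi\le\Phi_Y+Ch^{1-n}\Lambda$ on $S_{2\delta}$.

On the other hand, compressing $K$ to $L^2(Y)$ decreases its singular values. So $\Psi$ is at least the corresponding function for $Y$ with weight 1. To that function Proposition \ref{asyc} applies, uniformly in $d$. Together with Proposition \ref{L1} we obtain, with probability $\ge1-h$ in $q$,
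\[\int_{S_{2\delta}}|u-\Phi_Y|\le C\delta h^{1-n}\Lambda.\]
Since $\cV(Y)-\cV_{\rm in}\le-cd$, it follows from \eqref{count} and \eqref{DN} that
\[{\cal N}_V(a,b,\delta)\le\frac{\cV_{\rm in}(b^{n/2}-a^{n/2})}{(2\pi h)^n}-(cB-C)\frac{h^{1-n}\Lambda}\delta.\]
The first term on the right differs from the Weyl term of $\Theta q$ by $O(h^{1-n})$. Choose $B$ with $cB-C\ge C_1+1$. By Fubini's theorem there is a realization $V_0=\Theta q$ for which the inequality holds with $\mu$-probability $\ge1-h$.\hfill$\Box$

\paragraph{Proof of Theorem \ref{re3}.} We use a dyadic reduction to the semi-classical case, as W.~Bordeaux Montrieux and Sj\"ostrand did for eigenvalues \cite{BoSj}. For $h=2^{-k}$ consider $-h^2\Delta+h^2V$, whose resonances are the numbers $h^2z$. Take $L=h^{-2}$ and $0<\gamma<1-3\gamma_0$. Condition on the $\alpha_j$ with $\nu_j>h^{-3}$, and include those terms in the unperturbed potential. Then \eqref{re.2}--\eqref{re.4} hold with $\tau=\exp(-Ch^{-3\gamma_0})$.

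After multiplication by $h^2$, the part of the parabolic region where $a\le h^2\Re z\le b$ lies between two rectangles of depth $\delta\asymp h^{2-2\varrho}$. By \eqref{re.5} and \eqref{DN}, with probability $\ge1-\tau$ it contains
\[(2\pi h)^{-n}\cV(\cO)(b^{n/2}-a^{n/2})+O(h^{-n})(h^{2\varrho-1-3\gamma_0}+h^{1-\varrho})\]
resonances, for all $\frac12\le a<b\le2$. By the Borel--Cantelli lemma this holds almost surely for all large $k$. It remains to sum over the intervals $[\frac12h^{-2},2h^{-2}]$ up to $E$.\hfill$\Box$

\appendix
\section{A local trace estimate}

We use finite propagation speed in the manner of \cite{CGT}.

\begin{lemma}\label{loc}
If $V\in L^\infty(\cO;\R)$, $|V|\le A$ and $\chi$ satisfies \eqref{chi}, then
\[\tr(\chi(P_V)-\chi(P_0))=\tr\chi(P_V^{\rm in})-\frac{\cV_{\rm in}}{(2\pi h)^n}\int\chi\,d(\lambda^{n/2})+O(h^{1-n}/\delta).\]
\end{lemma}
\begin{proof}
Let $x\notin\partial\cO$ and $r=\dist(x,\partial\cO)$. Put $P=P_V$, and let $P'=P_V^{\rm in}$ if $x\in\cO$ and $P'=P_0$ otherwise. The two operators agree on $B(x,r)$. We claim that
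\ekv{diag}{|\chi(P)(x,x)-\chi(P')(x,x)|\le Ch^{-n}(1+r\delta/h)^{-n-1}.}
Write $\chi(P)(x,x)=(\widetilde\chi(P)p_x|p_x)$, where $\widetilde\chi=e^{2\lambda}\chi$ and $p_x=e^{-P}(x,\cdot)$, and do the same for $P'$. By the Feynman--Kac formula,
\[0\le p_x(y),\,p_x'(y)\le Ch^{-n}e^{-|x-y|^2/4h^2},\qquad\|p_x-p_x'\|\le Ch^{-n/2}e^{-cr^2/h^2}.\]
This gives \eqref{diag} for $r\delta\le h$. For $r\delta>h$ it allows us to replace both $p_x$ and $p_x'$ by $1_{B(x,r/2)}p_x$.

Write $\widetilde\chi(\lambda)=f(\sqrt{\lambda+A})$ with $f$ even, so that
\[\widetilde\chi(P)=\frac1{2\pi}\int\widehat f(t)\cos(t\sqrt{P+A})\,dt,\]
where $\widehat f$ now denotes the Fourier transform. By \eqref{chi}, $\widehat f(t)=O_j(\delta(\delta|t|)^{-j})$ for every $j\ge1$. On functions supported in $B(x,r/2)$, the cosine propagators of $P$ and $P'$ agree for $|t|<r/(2h)$. This proves \eqref{diag}.

By Lemma \ref{geo}, the right hand side of \eqref{diag} has integral $O(h^{1-n}/\delta)$ over $\R^n$. The lemma follows, since $\chi(P_0)(x,x)=(2\pi h)^{-n}\int\chi(\xi^2)\,d\xi$.
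\end{proof}

\end{document}
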